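\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{conventions}{Conventions}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}

\title{On derived isogenies and twisted Fourier--Mukai partners\\ in arbitrary characteristic}
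\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olander showed that twisted derived equivalent abelian varieties are isogenous in every characteristic. We determine exactly when two abelian varieties in characteristic $p$ are joined by a chain of such equivalences. In dimension at least two, they must admit an isogeny of square degree whose kernel has \'etale and multiplicative $p$-parts of equal order. This is also sufficient, except for one family of Newton polygons, where a further integer invariant appears. The proof rests on a derived Torelli theorem for twisted abelian varieties with no restriction on the order of the Brauer class. The method also applies to other irregular varieties. We show that a twisted variety with finite Albanese morphism has finitely many Fourier--Mukai partners, and that they all have the same rational Chow motive.
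\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$. A \emph{twisted variety} is a $\Gm$-gerbe $\cX$ over a smooth projective variety $X$, and we write $D(\cX)$ for its bounded derived category of twisted coherent sheaves. Two twisted varieties are \emph{partners} if these categories are Fourier--Mukai equivalent. Extending work of Rouquier \cite{Rou}, Olsson \cite{Ols} proved that partners have isomorphic groups $\Aut^0_{\cX}$. Olander \cite{Ola} computed this group when $X$ is an abelian variety, including for gerbes whose order is divisible by the characteristic. He deduced that abelian varieties carrying partner gerbes are isogenous.

It is then natural to ask which isogenies occur. Two abelian varieties $X,Y$ are \emph{derived isogenous} if there is a chain $X=X_0,X_1,\dots,X_r=Y$ in which some gerbe on $X_i$ is a partner of some gerbe on $X_{i+1}$ for each $i$. In characteristic zero and dimension at least two, Li, Lu and Tang \cite{LLT} showed that this happens if and only if there is an isogeny $X\to Y$ of square degree. They raised the problem of positive characteristic \cite[Remark 1.9]{LLT}, and the supersingular case is studied by Jiang, Li and Lu \cite{JLL}. Our first result solves the problem for all abelian varieties.

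Suppose $k$ has characteristic $p>0$. Let $X(\lambda)$ be the largest $p$-divisible subgroup of $X[p^\infty]$ which is isoclinic of slope $\lambda$. For an isogeny $f:X\to Y$, let $p^{h_\lambda(f)}$ be the degree of $X(\lambda)\to Y(\lambda)$. For $m\geq3$, call $X$ \emph{exceptional of type $m$} if its only Newton slopes strictly between $0$ and $1$ are $1/m$ and $1-1/m$, each with multiplicity $m$.

\begin{thm}[See Section \ref{section-isogenies}]
\label{thm-isogeny}
Let $X,Y$ be abelian varieties of dimension $g\geq2$ in characteristic $p>0$. They are derived isogenous if and only if there is an isogeny $f:X\to Y$ such that:
\begin{enumerate}
\item $\deg f$ is a square,
\item $h_0(f)=h_1(f)$, and
\item $h_{1/m}(f)=h_{1-1/m}(f)$ if $X$ is exceptional of type $m$.
\end{enumerate}
\end{thm}

Neither (2) nor (3) can be omitted, see Example \ref{example-sharp}. In particular the characteristic zero criterion is false in characteristic $p$.

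We deduce this from a classification of individual equivalences. For $X$ abelian, $A_{\cX}=\Aut^0_{\cX}$ is an abelian variety of dimension $2\dim X$, and commutators define an isomorphism $\psi:A_{\cX}\to A_{\cX}^t$ with $\psi^t=-\psi$. Let $U(A_{\cX})$ be the group of automorphisms preserving $\psi$.

\begin{thm}[See Section \ref{section-torelli}]
\label{thm-torelli}
Let $\cX$ be a $\Gm$-gerbe over an abelian variety, in any characteristic.
\begin{enumerate}
\item Every partner of $\cX$ is a gerbe over an abelian variety.
\item If $\cY$ is a gerbe over an abelian variety, every isomorphism $(A_{\cX},\psi)\to(A_{\cY},\psi)$ is induced by an equivalence $D(\cX)\to D(\cY)$. The equivalence is unique up to shifts and $A_{\cX}(k)$.
\item Isomorphism classes of partners of $\cX$ correspond bijectively to $U(A_{\cX})$-orbits of Lagrangian abelian subvarieties of $A_{\cX}$.
\end{enumerate}
\end{thm}

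For trivial gerbes, (2) is the theorem of Orlov and Polishchuk \cite{Orl02}, \cite{Pol96}. Twisted versions are due to Lane \cite{Lan} over $\mathbf C$, and to Li--Lu--Tang \cite{LLT} and R.~Li \cite{Li} for Brauer classes of order invertible in $k$. The symplectic formalism, and the idea of attaching a twisted abelian variety to a Lagrangian, are Polishchuk's \cite{Pol96}. The invariant sheaves of Section \ref{section-invariant} are twisted forms of Mukai's semi-homogeneous sheaves \cite{Muk78}.

Kawamata \cite{Kaw} conjectured that a variety has finitely many partners, which is false in general \cite{Les}. Orlov \cite{Orl05} conjectured that partners have isomorphic rational Chow motives. We prove both statements, with twists, for every smooth projective variety which is finite over an abelian variety.

\begin{thm}[See Section \ref{section-irregular}]
\label{thm-irregular}
Let $\cX\to X$ be a twisted variety, in any characteristic.
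\begin{enumerate}
\item If $\cY\to Y$ is a partner of $\cX$, then $X$ and $Y$ have isogenous reduced Picard varieties and the same Albanese dimension.
\item If the Albanese morphism of $X$ is generically finite onto its image, the varieties underlying partners of $\cX$ lie in finitely many birational classes.
\item If the Albanese morphism of $X$ is finite, then $\cX$ has finitely many partners up to isomorphism. Each underlying variety has finite Albanese morphism and the same rational Chow motive as $X$.
\end{enumerate}
\end{thm}

For trivial gerbes, the isogeny in (1) is due to Popa--Schnell \cite{PS} over $\mathbf C$ and to Achter, Casalaina-Martin, Honigs and Vial \cite[Appendix]{Hon} in general. The invariance of the Albanese dimension over $\mathbf C$ is in \cite{CLP}. For (2) and (3) we construct autoequivalences of an arbitrary twisted variety by convolution, modelled on Polishchuk's analogue of the Weil representation \cite{Pol02}. We do not prove Orlov's conjecture for arbitrary varieties.

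\begin{conventions}
Gerbes are banded by $\Gm$, and isomorphisms of twisted varieties respect the band. All equivalences are Fourier--Mukai equivalences. We write $\cX^-\boxtimes\cY$ for the gerbe over $X\times Y$ whose twisted complexes are the kernels of functors $D(\cX)\to D(\cY)$, and $\cO_x$ for the twisted skyscraper sheaf at $x$. The dual of an abelian variety $A$ is $A^t$. We put $P_X=(\Pic^0_X)_{red}$ and write $a_X:X\to P_X^t$ for the Albanese morphism. A sheaf $E$ is \emph{simple} if $\End(E)=k$.
\end{conventions}

\section{Preliminaries}
\label{section-prelims}

We recall Olsson's results \cite[Theorems 1.1 and 1.9]{Ols}. The automorphisms of a twisted variety $\cX$ form a group stack $\mathcal{A}ut_{\cX}$. It is a $\Gm$-gerbe over a group algebraic space $\Aut_{\cX}$, and the kernel of $\Aut_{\cX}\to\Aut_X$ is $\Pic_X$. An object $a$ of $\mathcal{A}ut_{\cX}$ over a scheme $S$ gives an $S$-linear pushforward functor $T_a$. Up to tensoring with a line bundle from $S$, this functor depends only on the image of $a$ in $\Aut_{\cX}(S)$. An equivalence $\Phi:D(\cX)\to D(\cY)$ induces an isomorphism $\Aut^0_{\cX}\to\Aut^0_{\cY}$, $a\mapsto a'$, characterized by $\Phi T_a\cong T_{a'}\Phi$ in families.

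Let $G=G_{\cX}$ be the largest abelian subvariety of $\Aut^0_{\cX}$, and let $i:P_X\to G$ be the inclusion. Since $G$ is commutative, the commutator of two universal objects lies over the identity. Thus
$$
T_aT_b\cong T_bT_a\otimes\cE_{a,b}
$$
for a line bundle $\cE$. It does not depend on the lifts of $a$ and $b$, so it descends to $G\times G$, and it is trivial on both axes. We obtain a homomorphism
$$
\psi:G\to G^t,\qquad b\mapsto\cE|_{G\times b}.
$$
Exchanging $a$ and $b$ inverts $\cE$, so $\psi^t=-\psi$. Conjugation preserves commutators, so \emph{an equivalence induces an isomorphism of the pairs $(G,\psi)$}.

\begin{lemma}
\label{lemma-albanese}
For $b\in G(k)$ and $x\in X(k)$ we have $a_X(bx)=a_X(x)+i^t\psi(b)$. The largest abelian subvariety of $\Ker(i^t\psi)$ is $P_X$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a Poincar\'e bundle on $X\times P_X$. The commutator of $\otimes\mathcal P$ with $T_b$ is tensoring by $\mathcal P\otimes(b_*\mathcal P)^{-1}$. Restricting to $\{bx\}\times P_X$ gives the formula, and hence $P_X\subset\Ker(i^t\psi)$.

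Let $C$ be an abelian subvariety of this kernel and $o:C\to X$ an orbit map. Then $a_X\circ o$ is constant, so $o^*$ kills $P_X$. For $H$ ample and $c\in C(k)$ we have $c^*H\otimes H^{-1}\in P_X(k)$. Hence $o^*H$ is translation invariant, which forces $o$ to be constant. So $C$ acts trivially on $X$, and $C\subset P_X$.
\end{proof}

If $X$ is an abelian variety, Olander \cite[Theorem 3.2 and proof of Corollary 3.4]{Ola} gives an exact sequence
\begin{equation}
\label{equn-olander}
0\to X^t\xrightarrow{\,i\,}\Aut^0_{\cX}\xrightarrow{\,\pi\,}X\to0 .
\end{equation}
So $G=\Aut^0_{\cX}=A_{\cX}$. Lemma \ref{lemma-albanese} says $\pi=i^t\psi$, and dually $\psi i=-\pi^t$. By the five lemma, $\psi$ is an isomorphism.

Now let $A$ be any abelian variety and $\psi:A\to A^t$ an isogeny with $\psi^t=-\psi$. An abelian subvariety $j:L\to A$ is \emph{Lagrangian} if $j^t\psi j=0$ and $2\dim L=\dim A$. If $\psi$ is an isomorphism, then $\Ker(j^t\psi)\cong(A/L)^t$ is an abelian variety. In that case $L=\Ker(j^t\psi)$ \emph{as group schemes}, and $A/L\cong L^t$.

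\begin{lemma}
\label{lemma-lagrangians}
\begin{enumerate}
\item Any two Lagrangians of $(A,\psi)$ are isogenous.
\item Given two Lagrangians, there is a third meeting each of them in a finite group scheme.
\item A finite index subgroup of $\Aut(A,\psi)$ has finitely many orbits on the set of Lagrangians.
\end{enumerate}
\end{lemma}

\begin{proof}
Work up to isogeny. Since $2$ is invertible, a complement to a Lagrangian $L$ can be corrected to an isotropic one. So $A=L^t\times L$, and the pullback of $\psi$ along a map $(u,v)$ into this product is $v^tu-u^tv$. In particular $A$ is isogenous to $L^2$, which gives (1).

For (2), let $(u,v):L'\to L^t\times L$ be a second Lagrangian and $\theta:L^t\to L$ a polarization. The graph of $n\theta$ is a Lagrangian meeting $L$ finitely. Let $C$ be an abelian subvariety of $L'$ contained in this graph. Then $C$ is killed by $u^tv-n\,u^t\theta u$. Both terms are symmetric and descend to $L'/\Ker u$, where $u^t\theta u$ is a polarization. So for all but finitely many $n$ we have $u(C)=0$. Then $v(C)=0$ as well, and $C=0$.

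For (3), let $\mathbf U$ be the reductive $\mathbf Q$-group of isometries in $\End(A)_{\mathbf Q}$. An isogeny $L\to L'$ extends to an isometry $L^t\times L\to L'^t\times L'$, so $\mathbf U(\mathbf Q)$ is transitive on Lagrangians. The stabilizer of $L$ in $\mathbf U^0$ is the parabolic subgroup attached to the cocharacter with weights $-1,1$ on $L^t,L$. An arithmetic group has finitely many orbits on the rational points of such a flag variety \cite[Proposition 15.6]{Bor}.
\end{proof}

We will use the following standard facts about an equivalence $\Phi:D(\cX)\to D(\cY)$ whose kernel has support $Z\subset X\times Y$. See \cite[Chapters 4--6]{Huy}, whose proofs of these facts apply to twisted sheaves in any characteristic, and \cite[Section 5]{CS}.
\begin{itemize}
\item We have $\dim X=\dim Y$. The fibres $Z_x$ and $Z_y$ are the supports of $\Phi(\cO_x)$ and $\Phi^{-1}(\cO_y)$. They are non-empty and connected.
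\item If some $Z_x$ is finite, then $X$ and $Y$ are birational. If every $Z_x$ is finite, then $\Phi$ is a shift of the pushforward along an isomorphism $\cX\to\cY$.
\end{itemize}

\begin{lemma}
\label{lemma-support}
Let $B\to P_X$ be a homomorphism of abelian varieties. Suppose $F\in D(\cX)$ satisfies $F\otimes\xi\cong F$ for all $\xi\in B(k)$. Then $X\to P_X^t\to B^t$ maps the support of $F$ to a finite set.
\end{lemma}

\begin{proof}
We may assume $F$ is a sheaf. Let $\nu:C\to X$ be the normalization of a curve in its support. The gerbe is trivial on $C$, and $\nu^*F$ modulo torsion is a vector bundle of rank $r>0$. Taking determinants, $\nu^*\xi$ is $r$-torsion for all $\xi$. Hence $B\to\Pic^0_C$ is zero and $C\to B^t$ is constant.
\end{proof}

\begin{corollary}
\label{corollary-reconstruction}
If $a_Y$ is finite and $\Phi:D(\cX)\to D(\cY)$ carries $P_X$ onto $P_Y$, then $\Phi$ is a shift of the pushforward along an isomorphism $\cX\to\cY$.
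\end{corollary}

\begin{proof}
Each $\Phi(\cO_x)$ is invariant under $P_Y(k)$, so it has finite support.
\end{proof}

\begin{lemma}
\label{lemma-spanning}
Suppose $a_X$ is finite and the supports of $F,F'\in D(\cX)$ meet. Then $\RHom(F\otimes\xi,F')\neq0$ for some $\xi\in P_X(k)$. In particular, if $X$ is abelian and $F,F'\neq0$, then $\RHom(T_aF,F')\neq0$ for some $a\in A_{\cX}(k)$.
\end{lemma}

\begin{proof}
The untwisted complex $a_{X*}R\mathcal Hom(F,F')$ is non-zero, hence so is its Fourier transform \cite{Muk81}. For the last statement, first use (\ref{equn-olander}) to move the support of $F$ until it meets that of $F'$.
\end{proof}

\section{Invariant sheaves}
\label{section-invariant}

In this section $X$ is an abelian variety of dimension $g$, $A=A_{\cX}$, and $L\subset A$ is a Lagrangian. A twisted sheaf $E$ is \emph{$L$-invariant} if $T_lE\cong E$ for all $l\in L(k)$. We write $\widetilde A\to A$ and $\widetilde L\to L$ for the restrictions of the gerbe $\mathcal{A}ut_{\cX}$.

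\begin{prop}
\label{prop-existence}
There is a simple $L$-invariant twisted coherent sheaf.
\end{prop}

\begin{proof}
The class of $\cX$ is torsion, and it is killed by an isogeny $q:X'\to X$. Indeed, Frobenius acts on the Brauer group by multiplication by $p$, and $[n]$ kills $H^2(X,\mu_n)$ for $n$ invertible in $k$. Put $\cX'=\cX\times_XX'$, a trivial gerbe, and let $L'$ be the reduced identity component of $L\times_XX'$.

A lift of $l\in L$ to $\widetilde L$, together with a translation of $X'$ over $\pi(l)$, defines an automorphism of $\cX'$. This is compatible with commutators and with $q_*$. So we get a homomorphism
$$
(u,v):L'\to A_{\cX'}=X'\times X'^t
$$
with isotropic image, which means that $u^tv$ is symmetric. After composing $(u,v)$ with $[2]$, we may write $u^tv=\phi_M$ for a line bundle $M$ on $L'$. Twisting $M$ by an element of $\Pic^0$, we may assume $R\Gamma(L',M)\neq0$. For $l\in L'(k)$,
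$$
t_{u(l)*}Ru_*M\otimes v(l)\cong Ru_*\bigl(t_{l*}M\otimes\phi_M(l)\bigr)\cong Ru_*M .
$$
Therefore $F=q_*R^ju_*M$ is non-zero and $L$-invariant for some $j$.

Let $\mathfrak r$ be the radical of $\End(F)$. Then $F/\mathfrak rF$ is again non-zero and $L$-invariant. Since $F$ is Noetherian, repeating this gives such a sheaf with semisimple endomorphism algebra. It is a direct sum of simple sheaves. The divisible group $L(k)$ permutes their finitely many isomorphism classes, so it fixes each.
\end{proof}

Fix such a sheaf $E$. By Grauert's theorem on the reduced stack $\widetilde L$, the universal family satisfies
\begin{equation}
\label{equn-family}
T_lE\cong E\otimes\mathcal N_l
\end{equation}
for a line bundle $\mathcal N$ on $\widetilde L$. Let $\mathcal M$ be the perfect complex on $\widetilde A$ with fibres $\RHom(E,T_aE)$.

\begin{prop}
\label{prop-ext}
The complex $\mathcal M$ is a line bundle on $\widetilde L$ placed in degree $g$.
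\end{prop}

\begin{proof}
Let $S$ be a local Artinian scheme and $a\in A(S)$. Over $\widetilde L\times S$, the definition of $\cE$ and (\ref{equn-family}) give
\begin{equation}
\label{equn-eigen}
\RHom(E,T_aE)\cong\RHom(T_lE,T_lT_aE)\cong\RHom(E,T_aE)\otimes\cE_{l,a},
\end{equation}
where $\RHom$ is taken relative to the base.

First take $S=\operatorname{Spec}k$. If $\RHom(E,T_aE)\neq0$, then $\cE|_{L\times a}$ is a summand of a trivial bundle. It is then trivial, so $a\in L(k)$. Thus $\mathcal M$ is supported on $\widetilde L$.

Next take any $S$, and suppose $T_aE_S\cong E_S$. Since $E$ is simple, $H^0$ of (\ref{equn-eigen}) shows that $\cE|_{L\times S}$ is trivial. As $L$ is its own orthogonal scheme-theoretically, $a\in L(S)$.

By invariance it now suffices to compute $\mathcal M$ over $R=\widehat{\cO}_{A,0}$. Let $I\subset R$ be the ideal of $L$, which has depth $g$. Over $R$, the complex $\mathcal M$ is represented by a minimal free complex in degrees $[0,g]$ whose degree zero term has rank one. Its cohomology is supported on $V(I)$, and $R\Gamma_I(R)$ lies in degrees $\geq g$. So $\mathcal M$ has cohomology only in degree $g$, and the same holds for $\mathcal M^\vee[-g]$. Hence $\mathcal M^\vee\cong R/J$ for a proper ideal $J$, and $R/J$ has projective dimension at most $g$.

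For each Artinian quotient $R'$ of $R/J$ we have $H^0(\mathcal M\otimes^{\mathbf L}R')=\Hom_R(R/J,R')=R'$. So the identity of $E$ extends to a map $E_{R'}\to T_aE_{R'}$, where $a$ is the tautological point. This map is an isomorphism by Nakayama's lemma. By the above, $a\in L(R')$, and therefore $I\subset J$. But $R/I$ is a domain of dimension $g$, while $R/J$ has depth at least $g$. Thus $J=I$ and $\mathcal M\cong R/I[-g]$.
\end{proof}

\begin{corollary}
\label{corollary-rank}
If $K=L\cap X^t$ is finite, then $|K|=(\operatorname{rk}E)^2$ and $K$ is isomorphic to its Cartier dual.
\end{corollary}

\begin{proof}
The derived restriction of $\mathcal M$ to $X^t$ is the Fourier transform of $R\mathcal Hom(E,E)$. The intersection of $L$ with $X^t$ is proper, so this restriction is a shifted sheaf of length $|K|$. This gives the rank.

If $j$ is the inclusion of $L$, then $K$ is the kernel of the isogeny $i^t\psi j$. Its Cartier dual is the kernel of the dual isogeny $-j^t\psi i$, which is again $X^t\cap L$.
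\end{proof}

Put $Y=A/L$. The map $A\to Y$ is smooth, so it has sections \'etale locally. Given a gerbe $\cY\to Y$, call a kernel on $\cY^-\boxtimes\cX$ an \emph{orbit kernel} for $E$ if, \'etale locally on $Y$, it is isomorphic to $T_sE$ for a section $s$ of $A\to Y$.

\begin{thm}
\label{thm-orbit}
An orbit kernel exists for a suitable gerbe $\cY$. Every orbit kernel defines an equivalence $\Phi:D(\cY)\to D(\cX)$, and $\Phi$ carries $Y^t$ onto $L$.
\end{thm}

\begin{proof}
By (\ref{equn-family}), two local sections $s$ give locally isomorphic families $T_sE$. As $E$ is simple, the families locally of this form make up a $\Gm$-gerbe over $Y$. With the appropriate sign for the band, its tautological sheaf is an orbit kernel.

Let $\Phi^R$ be the right adjoint of $\Phi$. Locally on $Y\times Y$, the kernel of $\Phi^R\Phi$ is the pullback of $\mathcal M[g]$ along $(y',y)\mapsto s(y)-s'(y')$. This map is transverse to $L$, and the preimage of $L$ is the diagonal. So the kernel is a line bundle on the diagonal, by Proposition \ref{prop-ext}. The unit from $\cO_\Delta$ to this kernel is non-zero at every point $y$, because $\Phi(\cO_y)\neq0$. Hence it is an isomorphism, and $\Phi$ is fully faithful.

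The image of $\Phi$ contains all $T_aE$, so its right orthogonal is zero by Lemma \ref{lemma-spanning}. Thus $\Phi$ is an equivalence. Finally, $L(k)$ fixes the class of every $T_aE$, so $L$ acts trivially on $Y$. It therefore lies in $Y^t$, which has the same dimension.
\end{proof}

\section{The Torelli theorem}
\label{section-torelli}

\begin{proof}[Proof of Theorem \ref{thm-torelli}]
(1) Let $\cY$ be a partner, and identify $G_{\cY}$ with $A=A_{\cX}$. Since $\psi$ is an isomorphism, Lemma \ref{lemma-albanese} shows that $\dim P_Y=\dim X$ and that $A\to P_Y^t$ is surjective. By the formula in that lemma, the orbits of $A$ on $Y$ have dimension at least $\dim X=\dim Y$. So $Y$ is a single orbit, hence a quotient of an abelian variety by a subgroup scheme.

(2) Let $f:A_{\cX}\to A_{\cY}$ preserve $\psi$, and put $\mathcal Z=\cX^-\boxtimes\cY$. The action $K\mapsto T_bKT_a^{-1}$ on kernels gives a homomorphism $A_{\cX}\times A_{\cY}\to A_{\mathcal Z}$. It is an isomorphism by (\ref{equn-olander}), and the form on $A_{\mathcal Z}$ becomes $(-\psi)\times\psi$. So the graph $L$ of $f$ is Lagrangian. Proposition \ref{prop-existence} gives a simple kernel $E$ with
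$$
T_{f(a)}\circ E\cong E\circ T_a\qquad\text{for all }a\in A_{\cX}(k).
$$

The map $a\mapsto(-a,0)$ identifies $A_{\cX}$ with $A_{\mathcal Z}/L$, and the family $E\circ T_a$ is an orbit kernel for $E$. It therefore gives an equivalence $D(\widetilde A_{\cX})\to D(\mathcal Z)$. The same argument for $f=\mathrm{id}$ and the sheaf $\cO_\Delta$ shows that the family $T_a$ gives an equivalence $D(\widetilde A_{\cX})\to D(\cX^-\boxtimes\cX)$. Consequently
$$
E\circ-:D(\cX^-\boxtimes\cX)\to D(\cX^-\boxtimes\cY)
$$
is an equivalence. It sends $\cO_x\boxtimes F$ to $\cO_x\boxtimes\Phi_E(F)$, so $\Phi_E$ is fully faithful by the K\"unneth formula. The image of $\Phi_E$ is stable under $A_{\cY}(k)$, so $\Phi_E$ is an equivalence by Lemma \ref{lemma-spanning}. It induces $f$ by construction.

For uniqueness, let $\Phi$ be an autoequivalence acting trivially on $A_{\cX}$. By Corollary \ref{corollary-reconstruction}, it is a shift of an automorphism of $\cX$. The underlying automorphism of $X$ acts trivially on $X^t$, so it is a translation. After composing with some $T_a$ and a shift, $\Phi$ is tensoring by a line bundle. This line bundle is translation invariant, so it lies in $X^t(k)$.

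(3) A partner $\cY$ gives the Lagrangian $Y^t\subset A_{\cY}\cong A_{\cX}$, which is well defined up to $U(A_{\cX})$. Every Lagrangian occurs, by Theorem \ref{thm-orbit}. If two partners give the same orbit, then by (2) there is an equivalence between them matching their Picard varieties. They are then isomorphic by Corollary \ref{corollary-reconstruction}.
\end{proof}

\section{Aside: Dieudonn\'e lattices}
\label{section-lattices}

This section is needed only for Theorem \ref{thm-isogeny}. Assume $k$ has characteristic $p$. Let $N\neq0$ be an isocrystal whose slopes lie strictly between $0$ and $1$ and are symmetric under $\lambda\mapsto1-\lambda$. A \emph{lattice} is a $W(k)$-lattice in $N$ stable under $F$ and $V$.

Two lattices are \emph{neighbours} if one contains the other with colength one. Any two lattices are joined by a chain of neighbours. Two lattices are \emph{linked} if one contains the other and the quotient has length two, with $F$ and $V$ either both zero or both non-zero on it. Such a quotient is the Dieudonn\'e module of $\alpha_p^2$ in the first case. In the second it is that of $C[p]$ for a supersingular elliptic curve $C$, as one sees by rescaling a generator. We write $\sim$ for the equivalence relation generated by linkage.

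Call $N$ \emph{exceptional} if $N=N_1\oplus N_2$, with $N_1,N_2$ simple of slopes $1/m,1-1/m$ and $m\geq3$. In that case define
$$
\delta(M)=\operatorname{length}\frac{\Lambda_1}{M\cap N_1}-\operatorname{length}\frac{\Lambda_2}{M\cap N_2},
$$
where $\Lambda_i\subset N_i$ are fixed lattices and the lengths are relative lengths.

\begin{prop}
\label{prop-lattices}
Let $M,M'$ be lattices of even relative length.
\begin{enumerate}
\item If $N$ is not exceptional, then $M\sim M'$.
\item If $N$ is exceptional and $\delta(M)=\delta(M')$, then $M\sim M'$.
\item If $N$ is exceptional, $M'\subset M$, and $M/M'$ is isomorphic to its Cartier dual, then $\delta(M)=\delta(M')$.
\end{enumerate}
\end{prop}

Put $\m M=FM+VM$, $M^+=F^{-1}M\cap V^{-1}M$, and $a(M)=\dim M/\m M$. In $M/pM$ the images of $F$ and $V$ have complementary dimensions. Since $pM^+=FM\cap VM$, it follows that $\dim M^+/M=a(M)$. As $M\subset(\m M)^+$, the sequence $a(\m^jM)$ is non-decreasing.

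Its limit $e$ is the growth rate of the length of $M/\m^jM$, so it does not depend on $M$. The simple isocrystal of slope $r/(r+s)$ has a lattice with a chain of sublattices $\varpi^iM$ of colength $i$, where $F=\varpi^r$ and $V=\varpi^s$ \cite[5.3]{dJO}. Hence $e$ is the sum of the numbers $\min(r,s)$ over the simple summands of $N$. By symmetry, $e\leq2$ only if $N$ is exceptional or is the sum of one or two copies of the simple isocrystal $N_{1/2}$ of slope $1/2$.

Call a lattice \emph{good} if all its neighbours are equivalent to one another.

\begin{lemma}
\label{lemma-good}
If $a(M)\geq3$, or if $a(M)=2$ and $N=N_{1/2}^{\oplus2}$, then $M$ is good.
\end{lemma}

\begin{proof}
Lower neighbours of $M$ correspond to hyperplanes $H\subset M/\m M$. Upper neighbours correspond to lines $kx\subset M^+/M$. The neighbours given by $H$ and $x$ are linked if $H$ contains both or neither of $Fx$ and $Vx$.

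Suppose $a(M)\geq3$. Two hyperplanes contain a common subspace of codimension three, whose lattice is linked to both. Dually, two lines lie in a common subspace of dimension three. Finally, for any $x$ some hyperplane contains $Fx$ and $Vx$.

In the second case $FM=VM$, so $F,V:M^+/M\to M/\m M$ are bijective. Each upper neighbour is then linked to all but at most two lower neighbours, and conversely. As $k$ is infinite, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lattices}]
(1) If $N=N_{1/2}$, the lattices form a single chain $F^iM$, and $F^2M=pM$ is linked to $M$. So assume $e\geq3$ or $N=N_{1/2}^{\oplus2}$. Write $M_j=\m^jM$. These lattices are good for $j\gg0$.

\underline{Claim 1:} There is a composition series $M=Q_0\supset Q_1\supset\cdots$ refining the $M_j$ with $Q_{2i}\sim Q_{2i+2}$ for all $i$.

If $Q_{2i+1}$ is not one of the $M_j$, then $Q_{2i}/Q_{2i+2}$ is killed by $F$ and $V$, so the two lattices are linked. If $Q_{2i+1}$ is good, they are equivalent. Suppose $a(M)\geq2$. An $M_j$ of odd colength is preceded by a layer of odd dimension, so $a(M_j)\geq3$ and $M_j$ is good. Thus any series works.

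Suppose instead that $a(M)=1$, with generator $x$. The graded module $\bigoplus M_j/M_{j+1}$ is cyclic over the skew polynomial ring $k[F,V]$, which is a domain. A relation of degree $d$ would bound all its graded dimensions by $d$. So $a(M_j)=j+1$ for $j<e$. Hence $Fx,Vx$ is a basis of $M_1/M_2$, and $M_j$ is good for $j\geq2$. It suffices to choose $Q_2$ containing neither $Fx$ nor $Vx$.

\underline{Claim 2:} Define the \emph{tail} of $M$ to be the set of lattices lying between $M_{j+1}$ and $M_j$ for some large $j$. Then two lattices in the tail are equivalent whenever their relative length is even.

Indeed, we can choose composition series through the two lattices which refine the $M_j$ and eventually agree. The argument of Claim 1 applies to both.

Thus the tail of $M$ determines two equivalence classes, one for each parity, and $M$ belongs to the one with its own parity. If $M'$ is a lower neighbour of $M$, then
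$$
\m^jM\supset\m^jM'\supset\m^{j+1}M\supset\m^{j+1}M'.
$$
So the two tails share lattices of both parities. The two classes are therefore independent of $M$, which proves (1).

For the remaining parts, note that $e=1$ for $N_1$ and for $N_2$. So the lattices in $N_1$ are the $F^i\Lambda_1$, with $V\Lambda_1=F^{m-1}\Lambda_1$. Likewise those in $N_2$ are the $V^j\Lambda_2$, with $F\Lambda_2=V^{m-1}\Lambda_2$. Put $\Lambda_{i,j}=F^i\Lambda_1\oplus V^j\Lambda_2$.

For a lattice $M$, the modules $\operatorname{pr}_1M/(M\cap N_1)$ and $\operatorname{pr}_2M/(M\cap N_2)$ are isomorphic. Their length $c$ is at most one: a length two quotient has $F\neq0=V$ for the first module, and $V\neq0=F$ for the second. Say $M$ has \emph{type} $(i,j,c)$ if its projections are $F^i\Lambda_1$ and $V^j\Lambda_2$. Then $\delta(M)=i-j$. If $c=0$ then $M=\Lambda_{i,j}$. If $c=1$ then $M=\Lambda_{i+1,j+1}+W(k)(x_1+x_2)$, where $x_1,x_2$ generate the two projections.

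(2) The hypotheses force $M$ and $M'$ to have types $(i,j,c)$ and $(i+t,j+t,c)$ for some $t$. A lattice of type $(i,j,c)$ contains every lattice of type $(i+1,j+1,c)$, with colength two. On the quotient, $F$ and $V$ both vanish if $c=0$. They are both non-zero if $c=1$, because $m\geq3$. So these lattices are linked, and (2) follows.

(3) We may assume that $M$ has type $(0,0,c)$ and $M'$ has type $(i,j,c')$, with $i,j\geq0$. By symmetry it is enough to rule out $i>j$. Put $r=i+c'-1$.

We have $F^rM\not\subset M'$. For $c'=0$ this is seen by projecting to $N_1$. For $c'=1$, choose $x\in M$ whose first component generates $\Lambda_1$. The first component of $F^ix$ generates $F^i\Lambda_1$, and the second lies in $V^{j+1}\Lambda_2$. So $F^ix\notin M'$.

If $r\geq1$, then $V^rM\subset\Lambda_{(m-1)r,r}\subset\Lambda_{i+c',j+c'}\subset M'$. Thus $V^r$ kills $M/M'$ and $F^r$ does not. This is impossible, since Cartier duality exchanges $F$ and $V$. If $r=0$, then $M'=\Lambda_{1,0}\subsetneq M\subset\Lambda_{0,0}$, so $M/M'$ has odd length, again a contradiction.
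\end{proof}

\section{Derived isogenies}
\label{section-isogenies}

Call a finite group scheme \emph{elementary} if it is isomorphic to $\alpha_p^2$, or to $C[\ell]$ for an elliptic curve $C$ and a prime $\ell$. We allow $\ell=p$.

\begin{lemma}
\label{lemma-elementary}
If $H$ is an elementary subgroup scheme of an abelian variety $X$, then $X$ and $X/H$ are derived isogenous.
\end{lemma}

\begin{proof}
Write $|H|=\ell^2$. There is a non-commutative central extension $\mathcal H$ of $H$ by $\Gm$ with an $\ell$-dimensional representation $W$ of weight one. For $\alpha_p^2=\alpha_p\times\alpha_p^D$, take the Heisenberg group acting on functions on $\alpha_p$. For $C[\ell]$, take the theta group of a line bundle of degree $\ell$ acting on its sections \cite[\S23]{Mum}. The determinant of an $r$-dimensional subrepresentation shows that $r$ kills the commutator pairing. So $W$ is irreducible.

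The stack $\cX'=[X/\mathcal H]$ is a gerbe over $X/H$, and $W\otimes\cO_X$ descends to a simple twisted bundle $E$ of rank $\ell$ on it. The group $X$ acts on $\cX'$ by translations. Its image $L\subset A_{\cX'}$ is therefore Lagrangian, and $E$ is $L$-invariant. By Corollary \ref{corollary-rank}, the isogeny $L\to X/H$ has degree $\ell^2$. Hence $X\to L$ is an isomorphism. Theorem \ref{thm-orbit} now gives a partner of $\cX'$ over $A_{\cX'}/L\cong X^t$. Finally, $D(X^t)\cong D(X)$ by \cite{Muk81}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-isogeny}]
The three conditions make sense for quasi-isogenies. They are stable under composition and inversion, and they hold for multiplication by an integer. We decompose $X[p^\infty]$ into its \'etale, multiplicative and local-local parts, and let $N$ be the covariant isocrystal of the last. When $X$ is exceptional, condition (3) says that $f$ preserves $\delta$.

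Suppose first that gerbes $\cX$ and $\cY$ are partners. By Lemma \ref{lemma-lagrangians}, there is a Lagrangian $L\subset A_{\cX}\cong A_{\cY}$ meeting both $X^t$ and $Y^t$ finitely. By Corollary \ref{corollary-rank}, the isogenies $L\to X$ and $L\to Y$ have self-dual kernels of square order. So they satisfy (1) and (2), and the local-local parts of their kernels are self-dual of even length. They then satisfy (3), by Proposition \ref{prop-lattices}(3). This proves necessity.

Conversely, let $f$ satisfy the conditions. An isogeny out of $X$ amounts to enlarging its Tate modules and its Dieudonn\'e module, and we may change one summand at a time. By Lemma \ref{lemma-elementary}, it suffices to realize each change by isogenies with elementary kernel and their inverses.

At a prime $\ell\neq p$, condition (1) says that the two lattices in $V_\ell X$ have even relative length. Since $2g\geq3$, the first case of the proof of Lemma \ref{lemma-good} applies, with multiplication by $\ell$ in place of $F$ and $V$. It shows that any two neighbours of a lattice are joined by steps with quotient $(\mathbf Z/\ell)^2$. Our two lattices are joined by a chain of neighbours of even length, so they are joined by such steps.

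By (2), the \'etale and multiplicative parts of $\Ker f$ at $p$ have the same order. So their product is an iterated extension of copies of $\mathbf Z/p\times\mu_p$. This group is $C[p]$ for an ordinary elliptic curve $C$.

By (1) and (2), the two lattices in $N$ have even relative length. By (3) and Proposition \ref{prop-lattices}, they are joined by a chain of linked lattices. Each link is an isogeny with elementary kernel.
\end{proof}

\begin{example}
\label{example-sharp}
Suppose $\End(X)=\mathbf Z$ and $H\subset X$ is finite. Every isogeny $X\to X/H$ is a rational multiple of the quotient map. So $X$ and $X/H$ are derived isogenous if and only if the quotient map satisfies (1)--(3).

If $X$ is ordinary and $H\cong\mu_p^2$, then only (2) fails. If $X$ has dimension three and slopes $1/3,2/3$, and $H\subset X(1/3)$ has order $p^2$, then only (3) fails. In both cases the geometric generic point of the corresponding Newton stratum has endomorphism ring $\mathbf Z$, because its $\ell$-adic monodromy is the full symplectic group \cite{CO}.
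\end{example}

\section{Irregular varieties}
\label{section-irregular}

Let $\cX$ be an arbitrary twisted variety and $G=G_{\cX}$. Let $R$ be the largest abelian subvariety of $\Ker\psi$. Choose an abelian subvariety $G_0$ with $G_0+R=G$ and $G_0\cap R$ finite. The restriction $\psi_0:G_0\to G_0^t$ of $\psi$ is an isogeny.

\begin{thm}
\label{thm-weil}
Let $\gamma\in\Aut(G_0,\psi_0)$ be the identity on the finite group scheme $\Ker\psi_0$. Then $D(\cX)$ has an autoequivalence which acts on $G_0$ by $\gamma$.
\end{thm}

\begin{proof}
Let $\cG\to G_0$ be the restriction of $\mathcal{A}ut_{\cX}$. It is both a group stack and a twisted abelian variety. Fix the sign of the band so that each $Q\in D(\cG)$ defines a kernel
$$
T_Q=R\mathrm{pr}_*(Q\otimes T),
$$
where $T$ is the universal family of kernels and $\mathrm{pr}:G_0\times X\times X\to X\times X$ is the projection. Convolution makes $D(\cG)$ monoidal. We have $T_{Q*Q'}\cong T_QT_{Q'}$, and the skyscraper $\delta_a$ gives $T_a$.

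The operations $\delta_a*-$ and $-*\delta_a^{-1}$ come from commuting actions on the gerbe $\cG$. They give homomorphisms $\lambda,\rho:G_0\to A_{\cG}$, and the form on $A_{\cG}$ pulls back along $\lambda+\rho$ to $\psi_0\times(-\psi_0)$. The element $\lambda(a)+\rho(b)$ covers translation by $a-b$. The element $\lambda(a)+\rho(a)$ is conjugation by $a$, which is tensoring by the line bundle $-\psi_0(a)$. Comparing dimensions, we obtain
$$
A_{\cG}=(G_0\times G_0)/\Delta(\Ker\psi_0).
$$

By hypothesis, the graph $\{(\gamma a,a)\}$ contains $\Delta(\Ker\psi_0)$. So its image $L\subset A_{\cG}$ is a Lagrangian, and $\lambda:G_0\to A_{\cG}/L$ is an isomorphism. Proposition \ref{prop-existence} gives a simple sheaf $Q$ with $\delta_{\gamma a}*Q\cong Q*\delta_a$ for all $a\in G_0(k)$.

The kernel of the functor $-*Q$ is the family $\delta_a*Q$, which is an orbit kernel. So $-*Q$ is an autoequivalence of $D(\cG)$, by Theorem \ref{thm-orbit}. Choose $Q'$ with $Q'*Q\cong\delta_0$. Then $Q*Q'*Q\cong Q$, so $Q*Q'\cong\delta_0$ as well. Hence $T_Q$ is an autoequivalence, and $T_QT_a\cong T_{\gamma a}T_Q$.
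\end{proof}

\begin{corollary}
\label{corollary-picard}
As $\cY$ runs over the partners of $\cX$, the subvarieties $P_Y\subset G$ are all isogenous. They form finitely many orbits under the autoequivalences of $D(\cX)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lemma-albanese}, $P_Y$ contains $R$ and is the largest abelian subvariety of its own orthogonal. So $P_Y=R+L_Y$ for a Lagrangian $L_Y\subset G_0$. Every autoequivalence preserves $R$. The automorphisms $\gamma$ of Theorem \ref{thm-weil} contain a congruence subgroup of $\Aut(G_0,\psi_0)$. Now apply Lemma \ref{lemma-lagrangians}(1) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-irregular}]
Fix an equivalence $\Phi:D(\cX)\to D(\cY)$, with kernel $K$ and reduced support $Z$. Identify $G_{\cX}$ with $G_{\cY}$. Let $N$ be the largest abelian subvariety of $P_X\cap P_Y$, and put
$$
B_X=P_Y/N,\qquad B_Y=P_X/N .
$$
Then $B_X$ acts on $X$ and $B_Y$ acts on $Y$. The kernel $K$ intertwines the two actions of $G$, so $Z$ is stable under $B_X\times B_Y$.

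(1) By Corollary \ref{corollary-picard}, $P_X$ is isogenous to $P_Y$, and hence $B_X$ is isogenous to $B_Y$. By Lemma \ref{lemma-albanese}, the map $a_X$ is equivariant for a homomorphism $B_X\to P_X^t$ with finite kernel. Its image lies in $\Ker(P_X^t\to N^t)$, and equals it for dimension reasons. The same holds for $Y$.

Let $b_X:X\to N^t$ and $b_Y:Y\to N^t$ be the maps induced by $a_X$ and $a_Y$. The kernel $K$ is invariant under tensoring by $\xi^{-1}\boxtimes\xi$ for $\xi\in N(k)$, and $Z$ is connected. By Lemma \ref{lemma-support}, after a translation we have
\begin{equation}
\label{equn-support}
Z\subset X\times_{N^t}Y .
\end{equation}
In particular $b_X(X)=b_Y(Y)$. Since $\dim a_X(X)=\dim b_X(X)+\dim B_X$, and likewise for $Y$, the Albanese dimensions agree.

(2) By (1), every partner has maximal Albanese dimension. By Corollary \ref{corollary-picard}, it suffices to show that $X$ and $Y$ are birational when $P_X=P_Y$, and to apply this to pairs of partners. In this case $N=P_X$. Then (\ref{equn-support}) shows that $Z_x$ is finite for general $x$, so $X$ and $Y$ are birational.

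(3) Suppose $a_X$ is finite. Each fibre of $b_X$ is finite over a coset of $\Ker(P_X^t\to N^t)$, and each $B_X$-orbit in it maps onto that coset. So the fibre is a finite disjoint union of orbits. By (\ref{equn-support}) and connectedness, each $Z_y$ is a single $B_X$-orbit.

If $y,y'\in Z_x$, the supports of $\Phi^{-1}(\cO_y)$ and $\Phi^{-1}(\cO_{y'})$ meet. Lemma \ref{lemma-spanning} gives $\xi\in P_X(k)$ with $\RHom(T_\xi\cO_y,\cO_{y'})\neq0$, so $y'=\xi y$. Thus each $Z_x$ is a single $B_Y$-orbit.

Suppose $a_Y$ contracts an irreducible curve $C$. The union of the $Z_y$ for $y\in C$ is connected and lies in one fibre of $b_X$, so it is one orbit. Hence $C\subset Z_x$ for some $x$. This is impossible, since a $B_Y$-orbit is finite over $P_Y^t$. So $a_Y$ is finite. Corollaries \ref{corollary-picard} and \ref{corollary-reconstruction} now show that there are finitely many partners.

It remains to compare motives. We work with Voevodsky motives with rational coefficients, which contain Chow motives as a full subcategory \cite{Voe}. They satisfy $h$-descent \cite{CD}. In particular they are invariant under universal homeomorphisms, and $M(V/\Gamma)=M(V)^\Gamma$ for a finite group $\Gamma$.

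Let an abelian variety $B$ act on a reduced projective scheme $V$. Suppose $V\to B'$ is equivariant for an isogeny $B\to B'$ with kernel $H$. Let $W$ be the reduced fibre over $0$, and put $S(V)=W/H(k)$. The $k$-points of $S(V)$ are the $B$-orbits in $V$. The map $(B\times W)/H(k)\to V$ is a universal homeomorphism, and translations by torsion points act trivially on $M(B)$. Therefore
$$
M(V)\cong M(B)\otimes M(S(V)).
$$

Apply this to $B_X$ acting on $X$, where $B'$ is the quotient of $P_X^t$ by a complement to the image of $B_X$. Do the same for $Y$, and use the product of these two maps for $B_X\times B_Y$ acting on $Z$. By our description of the fibres of $Z$, the proper maps $S(Z)\to S(X)$ and $S(Z)\to S(Y)$ are bijective on $k$-points. So they are universal homeomorphisms. Since $B_X$ and $B_Y$ are isogenous,
$$
M(X)\cong M(B_X)\otimes M(S(Z))\cong M(B_Y)\otimes M(S(Z))\cong M(Y).\qedhere
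$$
\end{proof}

\end{document}
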